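# First-order alternation without path formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosif and Xu introduced first-order alternating automata and a semi-algorithm for their emptiness problem. We prove its soundness theorem by one induction along a run. We then derive their Boolean closure theorem and their interpolants from one short lemma. The interpolants are explicit and need neither quantifier elimination nor Lyndon interpolation. We also show that complementation is impossible under the literal minimal-model definition of acceptance, so it must be read in the run semantics that its original proof uses.

## 1. Known results and contribution

The main contribution of Iosif and Xu [IX] is an emptiness semi-algorithm for alternating automata whose states are predicates and whose transitions are first-order formulae. Its correctness rests on their Theorem 2: *an automaton with a safe closed unfolding has empty language.* Their Theorem 1 gives Boolean closure. Their Proposition 1 and Lemmas 6–7 supply the interpolants that label unfoldings. All numbering refers to the arXiv version.

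We reprove all three results, using nothing from [IX] except definitions.

| Result | Proof in [IX] | Proof here |
|---|---|---|
| Soundness | Lemmas 1–2 on minimal models of path formulae, then a case split and an infinite descent on spliced words | One induction along a run |
| Closure | Lemmas 1–5, three auxiliary facts, three encodings of acceptance | One lemma and De Morgan's laws |
| Interpolants | Lemmas 3–4, Skolemization, witness-producing quantifier elimination, Lyndon interpolation | The same lemma and substitution |

I know of no proofs other than those of [IX] for arbitrary data and quantified rules. The tools used here are known from other models:

- Backward evaluation and dualization of alternating automata go back to Brzozowski and Leiss [BL] and to Chandra, Kozen and Stockmeyer [CKS].
- Acceptance by substitution appears, for propositional states over infinite alphabets, in [DKW] and [IX0].
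- For data with equality only, Farzan, Kincaid and Podelski [FKP1, FKP2] use runs of structures, dualization, inductive emptiness certificates and a post-image defined by substitution. See also [FK].
- Reading an invariant off a covered tree is McMillan's argument [M]. We adapt it, because [IX] does not require every covering node to be uncovered.

**What is new** is the direct derivation in the full model, the removal of both hypotheses on the data theory from the construction of interpolants, and the counterexamples in Section 5.

Soundness and intersection are proved for the acceptance condition exactly as printed in [IX]. Two printed claims are false: complementation under that condition, and the auxiliary Lemma 6(1). Section 5 refutes both, and Sections 3–4 do not depend on it.

## 2. Definitions and statements

### Automata

Fix any first-order structure $D$ of data, and a finite set $Q$ of new predicate symbols, called *states*. A *configuration* is an expression $q(\vec d)$, where $q\in Q$ and $\vec d$ is a tuple from $D$ of the right arity. A *cube* is a set of configurations, that is, an interpretation of $Q$. Formulae are evaluated in $D$ expanded by a cube, and entailment ranges over all cubes.

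A formula is *positive* if states occur only under an even number of negations. We keep positive formulae in negation normal form. They are *monotone*: if $C\models\varphi$ and $C\subseteq C'$, then $C'\models\varphi$. This holds for state atoms and data literals, and is preserved by $\wedge,\vee,\exists,\forall$.

An *automaton* $A$ consists of:

- the states $Q$ and a set $F\subseteq Q$ of final states;
- a finite set $\Sigma$ of events and a finite tuple $X$ of input variables;
- a positive initial sentence $\iota$;
- a positive *rule* $\psi_{q,a}(X,\vec y)$ for each $q\in Q$ and $a\in\Sigma$, where $\vec y$ lists the arguments of $q$.

Missing rules are filled in with $\bot$, as in [IX0]. The size $|A|$ is the total length of $\iota$ and the rules. Let $\mathit{Fin}$ be the cube of all configurations whose state is in $F$. A cube is *final* if it is contained in $\mathit{Fin}$.

A *letter* is a pair $\sigma=(a,\nu)$ of an event and a valuation of $X$. Write $C\xrightarrow{\sigma}C'$ if

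$$C'\models\psi_{q,a}(\nu,\vec d)\quad\text{for every } q(\vec d)\in C.$$

A *run* on $w=\sigma_1\cdots\sigma_n$ is a sequence $C_0\xrightarrow{\sigma_1}\cdots\xrightarrow{\sigma_n}C_n$ with $C_0\models\iota$. It *accepts* if $C_n$ is final. Let $L(A)$ be the set of words with an accepting run. An accepting run is, by definition, a model of the acceptance formula $\Upsilon$ of [IX].

Definitions 1–2 of [IX] use forests instead. An *accepting forest* for $(a_1,\nu_1)\cdots(a_n,\nu_n)$ is labelled by configurations so that:

- the roots form a minimal model of $\iota$;
- the children of a node $q(\vec d)$ at depth $i<n$ form a minimal model of $\psi_{q,a_{i+1}}(\nu_{i+1},\vec d)$;
- every branch ends at depth $n$, in $\mathit{Fin}$.

Let $L_{\min}(A)$ be the set of words with an accepting forest. The children of a node lie in the next level, so by monotonicity the levels form an accepting run. Hence

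$$L_{\min}(A)\subseteq L(A).\tag{1}$$

### Unfoldings

For sentences $\varphi$ and $\chi$, write $\{\varphi\}\,a\,\{\chi\}$ if $C\models\varphi$ and $C\xrightarrow{(a,\nu)}C'$ always imply $C'\models\chi$.

An *unfolding* $U$ labels a nonempty, finite, prefix-closed set of *nodes* in $\Sigma^*$ with positive sentences, so that:

- each node $\alpha$ is a leaf or has all the children $\alpha a$, for $a\in\Sigma$;
- $\iota\models U(\varepsilon)$;
- $\{U(\alpha)\}\,a\,\{U(\alpha a)\}$ holds for each node $\alpha a$.

It is *safe* if no final cube satisfies any label.

Let $\rhd$ be any relation on nodes such that $\alpha\rhd\beta$ implies $U(\alpha)\models U(\beta)$. A node $\alpha$ is *covered by* $\beta$ if $\alpha'\rhd\beta$ for some prefix $\alpha'$ of $\alpha$, possibly $\alpha$ itself. The unfolding is *closed* if every leaf is covered by an uncovered node. Definition 6 of [IX] is the case where $\rhd$ is entailment between the labels of distinct nodes (see §5.3).

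**Theorem A (soundness).** *If $A$ has a safe closed unfolding, then $L(A)=L_{\min}(A)=\emptyset$.*

### Boolean operations

The *dual* $\tilde\varphi$ of a positive formula exchanges $\wedge$ with $\vee$, $\exists$ with $\forall$, and $\top$ with $\bot$. It negates data literals and keeps state atoms. The automaton $\tilde A$ has the dual initial sentence, the dual rules, and final states $Q\setminus F$.

Let $A_1,A_2$ have the same letters and disjoint states. The automata $A_\wedge$ and $A_\vee$ have the states, final states and rules of both. Their initial sentences are $\iota_1\wedge\iota_2$ and $\iota_1\vee\iota_2$, respectively.

**Theorem B (closure).** *$L(\tilde A)$ is the complement of $L(A)$, and*

$$L(A_\wedge)=L(A_1)\cap L(A_2),\qquad L(A_\vee)=L(A_1)\cup L(A_2).$$

*All three constructions have linear size. The identity for intersection also holds for $L_{\min}$.*

### Interpolants

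An event sequence $\alpha=a_1\cdots a_n$ is *spurious* if no word of $L(A)$ has these events. An *interpolant sequence* for $\alpha$ consists of positive sentences $I_0,\dots,I_n$ such that:

- $\iota\models I_0$;
- $\{I_{k-1}\}\,a_k\,\{I_k\}$ for $1\le k\le n$;
- no final cube satisfies $I_n$.

These are the *local generalized Lyndon interpolants* of [IX].

**Theorem C (interpolation).** *Let $D$ be arbitrary and let $\alpha=a_1\cdots a_n$.*

1. *One can compute a sentence without states that holds in $D$ exactly when $\alpha$ is not spurious.*
2. *If $\alpha$ is spurious, one can compute an interpolant sequence for it.*
3. *Let $\alpha$ be a node of an unfolding, and let $I_0,\dots,I_n$ be any interpolant sequence for it. Conjoining each $I_k$ to the label of $a_1\cdots a_k$ gives an unfolding in which no final cube satisfies the label of $\alpha$.*

Part 2 gives the conclusions of Proposition 1 and Lemma 6(2) of [IX] without their hypotheses on the data theory.

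## 3. Proof of Theorem A

Call a node $\alpha$ *cut* if $\alpha\rhd\beta$ for some uncovered $\beta$. Call a node *live* if none of its prefixes, including itself, is cut. Uncovered nodes are live, and closedness says exactly that no leaf is live. Let $V$ be the set of cubes that satisfy the label of some live node.

If $\gamma$ is the root or a child of a live node, then every model of $U(\gamma)$ lies in $V$. Indeed, either $\gamma$ is live, or $\gamma$ is cut and its label entails that of an uncovered node.

Now take a run $C_0,\dots,C_n$ with events $a_1,\dots,a_n$. Since $C_0\models U(\varepsilon)$, we have $C_0\in V$. If $C_{i-1}$ satisfies the label of a live node $\alpha$, then $\alpha a_i$ is a node and $C_i\models U(\alpha a_i)$, so $C_i\in V$. Hence $C_n\in V$, and by safety $C_n$ is not final.

Thus $L(A)=\emptyset$, and $L_{\min}(A)=\emptyset$ by (1). ∎

## 4. Proofs of Theorems B and C

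A cube may have many successors, but it has a largest predecessor. For $\sigma=(a,\nu)$, put

$$P_\sigma(C)=\{\,q(\vec d): C\models\psi_{q,a}(\nu,\vec d)\,\}.$$

This map is monotone, and $C\xrightarrow{\sigma}C'$ means $C\subseteq P_\sigma(C')$. For $w=\sigma_1\cdots\sigma_n$, let $P_w=P_{\sigma_1}\circ\cdots\circ P_{\sigma_n}$, with $P_\varepsilon$ the identity.

**Lemma.** *Some run on $w$ ends in $C$ if and only if $P_w(C)\models\iota$. Consequently,*

$$w\in L(A)\iff P_w(\mathit{Fin})\models\iota.\tag{2}$$

*Proof.* A run ending in $C$ has $C_0\subseteq P_w(C)$, so $P_w(C)\models\iota$. Conversely, if $P_w(C)\models\iota$, then $C_n=C$ and $C_{i-1}=P_{\sigma_i}(C_i)$ define a run. Equivalence (2) follows by monotonicity, since $\mathit{Fin}$ is the largest final cube. ∎

### Proof of Theorem B

Write $\overline C$ for the complement of a cube. De Morgan's laws give

$$\overline C\models\tilde\varphi\iff C\not\models\varphi.$$

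Hence the predecessor maps of $\tilde A$ satisfy $\tilde P_\sigma(\overline C)=\overline{P_\sigma(C)}$. The largest final cube of $\tilde A$ is $\overline{\mathit{Fin}}$. By (2),

$$w\in L(\tilde A)\iff\overline{P_w(\mathit{Fin})}\models\tilde\iota\iff P_w(\mathit{Fin})\not\models\iota\iff w\notin L(A).$$

In $A_\wedge$ and $A_\vee$, the rules of each component mention only its own states. So $P_w(\mathit{Fin})$ is the disjoint union of the corresponding cubes for $A_1$ and $A_2$, and (2) gives both identities. The size bounds are immediate.

Finally, the minimal models of $\iota_1\wedge\iota_2$ are exactly the unions of a minimal model of $\iota_1$ and one of $\iota_2$. So an accepting forest of $A_\wedge$ is exactly an accepting forest of $A_1$ together with one of $A_2$. ∎

### Proof of Theorem C

Let $\varphi[a]$ be obtained from $\varphi$ by replacing every atom $q(\vec t)$ with $\psi_{q,a}(X',\vec t)$. Here $X'$ is one fresh copy of $X$, shared by all atoms, and bound variables are renamed to avoid capture. When $X'$ has value $\nu$,

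$$C\models\varphi[a]\iff P_{(a,\nu)}(C)\models\varphi.\tag{3}$$

For state atoms this is the definition of $P$. Data literals are unchanged, and connectives and quantifiers preserve the equivalence.

For $\beta=b_1\cdots b_m$, let $X_1,\dots,X_m$ be the successive fresh copies, and define the positive sentence

$$S_\beta=\exists X_1\cdots\exists X_m\ \iota[b_1]\cdots[b_m].$$

By (3) and the Lemma, **the models of $S_\beta$ are exactly the last cubes of the runs with events $\beta$.**

1. The sequence $\alpha$ is not spurious exactly when $\mathit{Fin}\models S_\alpha$. To express this without states, replace each state atom of $S_\alpha$ by $\top$ if its state is final, and by $\bot$ otherwise.

2. Take $I_k=S_{a_1\cdots a_k}$. Then $I_0=\iota$. The triples hold because a run extended by a step is a run. No final cube satisfies $I_n$, because $\alpha$ is spurious.

3. The root condition survives because $\iota\models I_0$. On an edge of the path to $\alpha$, conjoin the old triple with $\{I_{k-1}\}\,a_k\,\{I_k\}$. On every other edge, the target label is unchanged and the source label can only become stronger. The new label of $\alpha$ entails $I_n$. ∎

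### The semi-algorithm

Assume only that the first-order theory of $D$ is decidable. Start from the one-node unfolding labelled $\iota$, and apply the following operations in any order.

- **Expand.** Give a leaf all its children, labelled $\top$.
- **Refine.** Test a node by Theorem C(1). If it is not spurious, answer "nonempty". Otherwise strengthen the labels by C(2) and C(3).
- **Close.** If every node has been refined, the unfolding is safe. Use any sound prover, with a time limit, to find entailments $\rhd$ between the current labels. If they close the unfolding, answer "empty".

Theorems A and C show that both answers are correct for $L(A)$. If the test C(1) is also run on every $\alpha\in\Sigma^*$ in turn, every nonempty automaton is detected. These are the guarantees given in [IX].

Termination on empty automata cannot be guaranteed, since emptiness is undecidable [FKP1]. We make no claim about speed. Interpolants found by a solver may generalize better than the $S_\beta$, and C(3) allows them too.

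## 5. Corrections to the printed statements

### 5.1. Minimal models

Lemma 2 of [IX] asserts $L_{\min}=L$, and the proof of complementation there uses it to pass to $L$. The equality holds under two provisos:

1. Every model of $\iota$, or of an instance of a rule, contains a minimal model.
2. A branch may stop early when its rule holds in the empty cube.

Indeed, given an accepting run, choose the roots to be a minimal model inside $C_0$. Then choose the children of each node at depth $i$ to be a minimal model inside $C_{i+1}$.

The second proviso is a convention, but the first can fail. Over $\mathbb N$, the sentence $\forall y\,\exists z\ q(y+z)$ says that $q$ is infinite, and its dual says that $q$ is cofinite. Neither has a minimal model. With this initial sentence, both $L_{\min}(A)$ and $L_{\min}(\tilde A)$ are empty.

No other construction can repair this.

**Proposition.** *Over $D=(\mathbb N,0,\mathrm{succ},+,\times)$, the languages $L_{\min}(A)$ are not closed under complement, whether or not branches may stop early.*

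*Proof.* We use Kleene's theorem that $\Sigma^1_1\ne\Pi^1_1$ [R, Ch. 16], in the following form. There is a first-order arithmetic formula $\theta(x,Z)$, with a unary predicate $Z$, such that the complement of

$$K=\{m:\exists Z\ \theta(m,Z)\}$$

has no existential second-order definition in $D$.

Take one event $a$ and one input variable $x$. For every automaton $B$, the set $\{m:(a,m)\in L_{\min}(B)\}$ has an existential second-order definition. To see this, describe a forest of height one by a relation for each state, giving the roots, and a relation for each pair of states, giving the edges. Being accepting is a first-order property of these relations. In particular, by monotonicity, a model is minimal exactly when deleting any single configuration falsifies the formula.

It therefore suffices to find $A$ such that $(a,m)\in L_{\min}(A)$ exactly when $m\in K$. Put $\theta$ in negation normal form. Obtain $\theta^+$ by replacing the literals $Z(t)$ and $\neg Z(t)$ with $p(t)$ and $r(t)$, respectively. Let $A$ have final states $p,r$, a nullary state $s$, initial sentence $s$, and the rule

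$$\begin{aligned}\psi_{s,a}(x)={}&\big[\theta^+(x)\wedge\forall y\,(p(y)\vee r(y))\big]\\ &\vee\big[\exists y\,(p(y)\wedge r(y))\wedge\forall y\,\exists z\,(p(y+z)\vee r(y+z))\big].\end{aligned}$$

In every model of $\psi_{s,a}(m)$, the set $p\cup r$ is infinite. If $p$ and $r$ share an element, then the second disjunct holds. It still holds after deleting a configuration with a different argument, so the model is not minimal. A minimal model therefore satisfies the first disjunct with $r=\mathbb N\setminus p$, which gives $m\in K$.

Conversely, if $\theta(m,Z)$ holds, then $p=Z$ and $r=\mathbb N\setminus Z$ form a nonempty final model. Every proper subcube falsifies both disjuncts, so this model is minimal. ∎

### 5.2. Witness terms

Lemma 6(1) of [IX] claims that a spurious sequence can be refuted by instantiating each universal quantifier with a term that mentions no later input. For a counterexample over any infinite $D$, take

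$$Q=F=\{q\},\qquad \iota=\forall z\ q(z),\qquad \psi_{q,a}(x,y)=(y\ne x)\wedge q(y).$$

The only model of $\iota$ is the full cube, which has no successor. So the sequence $a$ is spurious. But for every term $\tau$ not containing the input $x^{(1)}$, the instance

$$q^{(0)}(\tau)\wedge\big(q^{(0)}(\tau)\to(\tau\ne x^{(1)}\wedge q^{(1)}(\tau))\big)$$

is satisfiable. The superscripts are the time stamps of [IX].

In fact, no interpolant sequence for $a$ has an existential $I_0$. Such an $I_0$ holds in the full cube, hence in some finite cube $C$. Choose $d$ with $q(d)\notin C$. Then $C\xrightarrow{(a,d)}C$, so the final cube $C$ satisfies $I_1$, a contradiction.

Universal quantifiers in interpolants are therefore unavoidable in general. When $\iota$ and the rules contain none, our sentences $S_\beta$ are existential, like the labels in [IX].

### 5.3. Coverage

Definition 6 of [IX] says that $\alpha$ is covered by "another" node $\beta$ if $U(\alpha')\models U(\beta)$ for some prefix $\alpha'$ of $\alpha$. We read "another" as $\beta\ne\alpha'$, because requiring only $\beta\ne\alpha$ is unsound.

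For example, take one event $a$, nullary states with rules $p\to q\to f$, initial sentence $p$, and $F=\{f\}$. The unfolding $U(\varepsilon)=p$, $U(a)=q$ is safe. Its leaf would be covered by the uncovered root through $\alpha'=\beta=\varepsilon$, although $aa$ is accepted.

## References

[BL] J. A. Brzozowski and E. Leiss. On equations for regular languages, finite automata, and sequential networks. *Theoretical Computer Science* 10, 1980.

[CKS] A. K. Chandra, D. C. Kozen and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.

[DKW] L. D'Antoni, Z. Kincaid and F. Wang. A symbolic decision procedure for symbolic alternating finite automata. MFPS 2017. arXiv:1610.01722.

[FK] A. Farzan and Z. Kincaid. The beauty of predicate automata. Book chapter, Springer, 2026.

[FKP1] A. Farzan, Z. Kincaid and A. Podelski. Proof spaces for unbounded parallelism. POPL 2015.

[FKP2] A. Farzan, Z. Kincaid and A. Podelski. Proving liveness of parameterized programs. LICS 2016. arXiv:1605.02350.

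[IX0] R. Iosif and X. Xu. The impact of alternation. arXiv:1705.05606, 2017.

[IX] R. Iosif and X. Xu. First order alternation. arXiv:1811.02398, 2018. Conference version: Alternating automata modulo first order theories, CAV 2019.

[M] K. L. McMillan. Lazy abstraction with interpolants. CAV 2006.

[R] H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
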